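\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prg}[1]{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem\quad #1}\ }
\newcommand{\pro}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\clubsuit$\par\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sV}{\mathscr V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
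\newcommand{\fw}{\mathfrak w}
\newcommand{\uS}{\underline S}
\newcommand{\ur}{\underline r}
\newcommand{\APL}{A_{PL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title{\Large\bf MULTIPLICATIVE MODELS\\ FOR NON-FREE ACTIONS\\ OF TORI AND COMPACT LIE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a torus act smoothly on a manifold $M$, with arbitrary isotropy. We build the rational homotopy type of $M$ from the orbit space $B$, the isotropy algebras and one Euler class, and we derive the minimal model of $M$ as a dg module over the Sullivan model of $B$. With real coefficients, we give an algebra model on $B$ for every smooth action of a compact connected Lie group.
\end{abstract}

Let a compact connected Lie group $G$ act smoothly on a manifold $M$, with orbit map $\pi\colon M\to B$. Which data on $B$ are needed to recover the rational homotopy type of $M$? When the isotropy groups are finite, the characteristic classes are enough. If $H^*(G)=\Lambda P$ and $\cA(B)$ is the Sullivan minimal model of $B$, they define the differential of an algebra model
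\begin{equation}\label{free}
\cA(B)\otimes\Lambda P
\end{equation}
of $M$ (cf.\ \cite{GHV}, \cite{AH}). For a circle action with fixed point set $F$, Roig and Saralegi-Aranguren \cite{RS} proved that the real minimal model of $M$, as a dg module over $\cA(B)$, is the cone
\begin{equation}\label{RS}
\cM(M)=\cA(B)\oplus_{e'}\cM(B,F),
\end{equation}
where $e'$ represents multiplication by the Euler form. They obtain the same formula for semifree $\mathbb S^3$-actions. These groups have rank one, and the product is recovered in \cite{RS} only when $F$ is empty or the Euler class vanishes. In fact the data in \eqref{RS} do not determine even the cohomology ring of $M$ (see \ref{example}).

We remove both restrictions and work over $\Q$. Let $G$ be a torus of any dimension $n$. The elements of $P=H^1(G;\Q)$ which vanish on the isotropy algebras form a subsheaf $\sP$ of the constant sheaf $P$ on $B$. The action has an Euler class $[e]\in\Ext^2(\sP,\Q)$. Our main result (Theorems \ref{main} and \ref{torus}) is that
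\begin{equation}\label{model}
\Gamma\big(B;\sE_B\otimes\Lambda\sP\big),\qquad dv=e(v)\ \hbox{ for } v\in\sP,
\end{equation}
is a rational algebra model of $M$. Here $\sE_B$ is the sheaf of polynomial forms. Moreover, the pair $(\sP,[e])$ is a complete invariant of the forms of $M$, viewed up to quasi-isomorphism as a sheaf of algebras over $\sE_B$.

Forgetting the product gives the analogue of \eqref{RS} in every rank. Suppose there are finitely many isotropy algebras, and let $B_k\subset B$ be the set of orbits of dimension at most $k$. Then $M$ has the dg module model
\begin{equation}\label{sum}
\cA(B)\ \oplus\ \bigoplus_{k=0}^{n-1}\cM(B,B_k)\otimes\Lambda(x_1,\dots,x_k)\,x_{k+1},\qquad\deg x_i=1,
\end{equation}
with a triangular differential. The minimal model is generated by the cohomology of the linear part of this differential (Theorem \ref{module}). For $n=1$ the linear part is zero and \eqref{sum} is \eqref{RS}.

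As an illustration, take the standard action of the 2-torus on $\CP^2$. The orbit space is a triangle, $B_0$ consists of its vertices and $B_1$ is its boundary. Thus $\cA(B)=\Q$, $\cM(B,B_0)=\Q^2$ in degree 1, and $\cM(B,B_1)=\Q$ in degree 2. In degrees $0,\dots,4$ the sum \eqref{sum} has dimensions $1,0,2,1,1$, and one generator of degree 2 cancels the generator of degree 3. So the linear part can be non-zero as soon as $n=2$.

Commutativity of $G$ is not essential. There is a model of the form $\Gamma(\sE_B\otimes\Lambda\sP)$ whenever the cohomology of every orbit injects into that of $G$. For the remaining actions we need real coefficients and a larger algebra. We prove that \emph{every} action has an algebra model
\begin{equation}\label{general}
\sR(B)\otimes\Lambda P,
\end{equation}
where $\sR(B)$ consists of forms on the strata of $B$, with flat coefficients, matched by Chern--Weil forms (Theorem \ref{all}). As an application, we extend \eqref{RS} to a model for all $\mathbb S^3$-actions, in which a third summand appears.

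The closest earlier results are cohomological. Gysin sequences for $\mathbb S^1$ and $\mathbb S^3$ are constructed in \cite{HS} and \cite{RoS}. For the circle, a real form of \eqref{model} is implicit in the description of invariant forms used in \cite{HS} and \cite{RS}. For locally standard torus actions, the spectral sequences of the orbit map and their exterior coefficient systems are studied in \cite{Y} and \cite{Ay}, and the equivariant cohomology ring is computed in \cite{W}. The equivariant models of \cite{MS} start from the fixed sets of all subgroups rather than from $B$. Our $\sR(B)$ is a version of the reduced Cartan model of Albin and Melrose \cite{AM} (see also \cite{DM}), and the fact that such a complex computes equivariant cohomology is due to them. We give a full construction because \eqref{general} requires multiplicative comparison maps which respect both the forms of $B$ and the invariant polynomials.

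Our method for \eqref{model} is Sullivan's construction of relative models, carried out in sheaves. Multiplicative direct images of sheaves go back to \cite{Na}. What makes the construction work here is that a subsheaf of a constant sheaf behaves as a projective object with respect to sheaves of forms (Lemma \ref{lift}).

Section 1 contains the algebra and the sheaf theory. Section 2 describes the structures which the action induces on $B$. Section 3, needed only for \eqref{general}, introduces $\sR(B)$. The models are obtained in Section 4, and three technical proofs are left to the Appendix.

\medskip
\noindent{\bf Convention.} The manifold $M$ is connected, second countable and without boundary; it need not be compact. The group $G$ is compact and connected, of rank $n$. The field $\kk$ is $\Q$ or $\R$, and it is $\R$ wherever smooth forms occur. We write cdga for commutative differential graded algebra. Two objects are \emph{equivalent} if they are joined by a chain of quasi-isomorphisms. An algebra model of $X$ is a cdga equivalent to the algebra $\APL(X)$ of polynomial forms. For $\kk=\Q$ we call this equivalence class the rational homotopy type of $X$.

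\section{Dg modules and sheaves of forms}

\prg{Twisted sums.}
Let $A$ be a cdga with $A^0=\kk$. We use semifree $A$-dg modules as in \cite[\S6]{FHT}. If $E$ is semifree then $\Hom_A(E,-)$ preserves quasi-isomorphisms. The functor $\kk\otimes_A-$ preserves quasi-isomorphisms between semifree modules. For $E=A\otimes V$, the differential $d_0$ of $V=\kk\otimes_AE$ is the \emph{linear part}. A non-negatively graded dg module has a minimal model, unique up to isomorphism, which is semifree with $d_0=0$ (cf.\ \cite[\S1]{RS}, \cite{KM}).

A \emph{twisted sum} of semifree modules $(E_0,\partial_0),\dots,(E_m,\partial_m)$ is the module $\bigoplus E_j$ with a differential $d$ such that $(d-\partial_j)E_j\subset E_{<j}=\bigoplus_{i<j}E_i$. It is again semifree. With two summands it is a cone, and the next lemma iterates the treatment of cones in \cite[\S1]{RS}.

\begin{lemma}\label{twist}
Let $0=N_{-1}\subset N_0\subset\dots\subset N_m=N$ be non-negatively graded dg modules, and let $\rho_j\colon E_j\to N_j/N_{j-1}$ be semifree models. Then a twisted sum $A\otimes V$ of the $E_j$ is a model of $N$, and the minimal model of $N$ is freely generated by $H(V,d_0)$.
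\end{lemma}

\pro Suppose that a quasi-isomorphism $\rho\colon E_{<j}\to N_{j-1}$ has been built. Lift $\rho_j$ to an $A$-linear map $s\colon E_j\to N_j$. Then $ds-s\partial_j$ is a cocycle of degree one in $\Hom_A(E_j,N_{j-1})$. Hence
$$ds-s\partial_j=\rho\delta+dh-h\partial_j$$
for a cocycle $\delta\in\Hom^1_A(E_j,E_{<j})$ and some $h\in\Hom^0_A(E_j,N_{j-1})$. On $E_j$ put $d=\partial_j+\delta$ and $\rho=s-h$. This gives a chain map $E_{\le j}\to N_j$, which is a quasi-isomorphism by the Five Lemma. Finally, the minimal model of $N$ maps quasi-isomorphically to $A\otimes V$, and we apply $\kk\otimes_A-$. \qed

\prg{Sheaves of forms.}
In the rest of this section $B$ is a metrizable, locally contractible space. Sheaves and $\Ext$ groups are taken over $\kk$, and $\Gamma$ denotes sections over $B$. For $U$ open or closed, $\kk_U$ is the constant sheaf on $U$ extended by zero.

Call a sheaf \emph{admissible} if it is a module over a soft sheaf of rings. Such a sheaf is soft, hence acyclic, on every open set \cite[II.9]{Br1}. So $\Gamma$ is exact on admissible sheaves. It also turns a stalkwise quasi-isomorphism between bounded below complexes of admissible sheaves into a quasi-isomorphism.

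For a continuous map $p\colon X\to B$, let $\sE_p$ be the sheaf of cdgas associated to $U\mapsto\APL(p^{-1}U)$. For the identity map we write $\sE_B$; this is a resolution of $\kk$. For $Z\subset B$ closed, put
$$A(B,Z)=\Gamma(\sE_B\otimes\kk_{B-Z}).$$

\begin{lemma}\label{PL}
The sheaves $\sE^i_p$ are flabby, and $\APL(X)\to\Gamma(\sE_p)$ is a surjective quasi-isomorphism. If $Z$ is closed and locally contractible, then $A(B,Z)$ and $\APL(B,Z)$ are equivalent $\APL(B)$-dg modules.
\end{lemma}

\pro Given in the Appendix. \qed

In particular, all $\sE^0_B$-modules are admissible. For $B$ connected we write $\cM(B,Z)$ for the minimal model of $A(B,Z)$ over $\cA(B)$. Thus $\cM(B,\emptyset)=\cA(B)$.

\prg{Subsheaves of a constant sheaf.}\label{pivots}
Let $P$ be a graded vector space concentrated in odd degrees, with a homogeneous basis $x_1,\dots,x_n$ such that $\deg x_1\ge\dots\ge\deg x_n$. Let $\sP$ be a graded subsheaf of the constant sheaf $P$, with stalks $P_b$. Say that $j$ is a \emph{pivot} at $b$ if $P_b$ contains a vector
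$$v_j=x_j+\sum_{l>j}a_lx_l .$$
The set $U_j$ of points at which $j$ is a pivot is open, because a vector of $P_b$ belongs to all nearby stalks. For $I\subset\{1,\dots,n\}$ put
$$x_I=\prod_{j\in I}x_j,\qquad U_I=\bigcap_{j\in I}U_j,\qquad Z_I=B-U_I,\qquad w(I)=\sum_{j\in I}2^{n-j},$$
with $U_\emptyset=B$. The \emph{weights} $w(I)$ take each value $0,\dots,2^n-1$ once. Let $\sF_m$ be the intersection of $\Lambda\sP$ with the span of the $x_I$ of weight at most $m$.

\begin{lemma}\label{filt}
If $w(I)=m$ then $\sF_m/\sF_{m-1}\cong\kk_{U_I}\,x_I$. The sheaf $\sP$ has a filtration with quotients $\kk_{U_1},\dots,\kk_{U_n}$.
\end{lemma}

\pro Choose a homogeneous $v_j$ for each pivot $j$ at $b$. These vectors are a basis of $P_b$, so the products $v_I$ with $b\in U_I$ are a basis of $\Lambda P_b$. Each $v_I$ is $x_I$ plus terms of smaller weight. Hence the stalk of $\sF_m$ is spanned by those $v_I$ with $w(I)\le m$. Taking the coefficient of $x_I$ therefore embeds $\sF_m/\sF_{m-1}$ in the constant sheaf $\kk$, with image $\kk_{U_I}$. For the second claim, intersect the filtration with $\sP$. \qed

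\begin{lemma}\label{lift}
Let $\sV$ be a subsheaf of a constant sheaf of finite rank, and let $\sC$ be a bounded below complex of admissible sheaves. Then $H^*\Hom(\sV,\sC)=\Ext^*(\sV,\sC)$. If the cohomology sheaves $\sH^i(\sC)$ vanish for $i<m$, then the natural map
$$H^m\Hom(\sV,\sC)\longrightarrow\Hom(\sV,\sH^m(\sC))$$
is bijective.
\end{lemma}

\pro For $U$ open and $i>0$ we have $\Ext^i(\kk_U,\sC^j)=H^i(U;\sC^j)=0$. By Lemma \ref{filt}, $\sV$ is an iterated extension of sheaves $\kk_U$. So every $\sC^j$ is acyclic for $\Hom(\sV,-)$, which gives the first claim. The second follows from the spectral sequence $\Ext^i(\sV,\sH^j(\sC))\Rightarrow\Ext^{i+j}(\sV,\sC)$. \qed

\section{Strata, primitive classes and connections}

We return to the action of $G$ on $M$. Its orbit space $B$ is metrizable.

\prg{Strata.}
The \emph{strata} of $M$ are the connected components of the orbit type submanifolds. They are invariant and form a locally finite Whitney stratification \cite[\S4.3]{Pf}. We write $S<S'$ if $S\ne S'$ and $S$ lies in the closure of $S'$; then $\dim S<\dim S'$. The image $\uS=\pi(S)$ is a manifold, and $S\to\uS$ is a fibre bundle.

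By the Slice Theorem \cite{Br2}, each orbit has a basis of invariant neighbourhoods which deform onto it radially and equivariantly. So $B$ and its closed unions of strata are locally contractible, and the stalk of $\sH^*(\sE_\pi)$ at $\pi(x)$ is $H^*(Gx)$.

\prg{The sheaf of primitive classes.}\label{prim}
Write $H^*(G)=\Lambda P$, with $P$ the $n$-dimensional space of primitive elements. Let $o_x\colon G\to Gx$ be the map $g\mapsto gx$. By equivariance, the image of $o_x^*$ is a subalgebra of $\Lambda P$ stable under contraction by $P^*$. Such a subalgebra is generated by its intersection with $P$; this is Samelson's theorem (cf.\ \cite{GHV}).

For $a\in H^*(\pi^{-1}U)$ the class $o_x^*a$ is a locally constant function of $x$, and so it is constant on orbits. We get a morphism from $\sH^*(\sE_\pi)$ to the constant sheaf $\Lambda P$. Its image is $\Lambda\sP$ for a graded subsheaf $\sP$ of $P$. The stalks of $\sP$ are constant along each stratum, so the sets $Z_I$ of \ref{pivots} are closed unions of strata.

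We call the action \emph{exterior} if every $o_x^*$ is injective. In that case
\begin{equation}\label{stalks}
\sH^*(\sE_\pi)=\Lambda\sP .
\end{equation}
The following actions are exterior.
\begin{itemize}
\item[(a)] All torus actions. The orbits are quotient tori, and $P_{\pi(x)}$ is the annihilator of the isotropy algebra $\fg_x$.
\item[(b)] Actions whose isotropy groups are finite or equal to $G$, in particular semifree actions.
\item[(c)] Actions of $U(m)$ or $Sp(m)$ whose isotropy groups are conjugate to standard subgroups $U(k)$ or $Sp(k)$. The orbits are complex or quaternionic Stiefel manifolds.
\end{itemize}

In case (a), suppose that there are finitely many isotropy algebras, as happens when $M$ is compact. A $k$-dimensional subspace of $P$ has pivots $1,\dots,k$ exactly when it is complementary to the span of $x_{k+1},\dots,x_n$. This is a non-empty Zariski open condition on the basis. As $\kk$ is infinite, one basis satisfies it for all the $P_b$. For such a \emph{generic basis},
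\begin{equation}\label{generic}
U_j=B-B_{j-1},\qquad Z_I=B_{\max I-1}\quad(I\neq\emptyset).
\end{equation}

\prg{Control data.}
We use the equivariant form \cite[\S2]{PW} of Mather's theorem \cite{Ma}. Each stratum $S$ has an equivariant tubular neighbourhood $T_S$, with smooth projection $r_S$ and squared radius $\varrho_S$, such that
\begin{equation}\label{control}
r_Sr_{S'}=r_S,\qquad\varrho_Sr_{S'}=\varrho_S\qquad\hbox{near }T_S\cap S',\hbox{ for }S<S'.
\end{equation}
We may suppose that $T_S$ meets only strata $S'\ge S$. The map induced by $r_S$ on orbit spaces is written $\ur_S$.

Following Verona \cite{V}, a smooth form $\omega$ on an invariant open subset of $M$ is \emph{controlled} if $\omega=r_S^*(\omega|_S)$ near each stratum $S$. Let $\phi$ be an invariant bump function on $S$, and let $\psi$ equal 1 near 0 and have small support. By \eqref{control}, the product $(\phi\circ r_S)(\psi\circ\varrho_S)$ is controlled. Hence there are controlled invariant partitions of unity, and the controlled invariant functions form a soft sheaf of rings on $B$.

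\prg{Connections.}
Fix an invariant scalar product on $\fg$, and write $\xi_M$ for the fundamental field of $\xi\in\fg$. A \emph{connection} on $S$ is an invariant distribution complementary to the orbits. It gives horizontal lifts $h_x\colon T_{\pi(x)}\uS\to T_xS$, whose values are fixed by $G_x$. It also gives an equivariant form $\theta_S\in\Omega^1(S;\fg)$, which kills horizontal vectors and sends $\xi_M(x)$ to the projection of $\xi$ on $\fg_x^\perp$. The \emph{curvature} is defined, for vector fields $u,v$ on $\uS$, by
$$R_x(u,v)=d\theta_S(h_xu,h_xv)=-\theta_S([hu,hv]_x)\ \in\ (\fg_x^\perp)^{G_x}.$$
Connections on all the strata are \emph{compatible} if, near each $S$, the map $r_S$ sends horizontal vectors of every $S'>S$ to horizontal vectors of $S$.

\begin{proposition}\label{conn}
Compatible connections exist.
\end{proposition}

\pro Given in the Appendix. \qed

We fix such connections. For $y\in S'\cap T_S$ and $x=r_S(y)$ we have $G_y\subset G_x$. The \emph{relative curvature} $R^S_y$ is the orthogonal projection of $R_y$ on $\fg_x$. It is fixed by $G_y$.

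\begin{lemma}\label{curv}
For $y\in S'$ near $S$ we have $R_y=\ur_S^*R_x+R^S_y$.
\end{lemma}

\pro Let $\pr$ be the projection on $\fg_x^\perp$. The forms $r_S^*\theta_S$ and $\pr\theta_{S'}$ both vanish on horizontal vectors of $S'$. They agree on fundamental vectors, since $\fg_x^\perp\subset\fg_y^\perp$. So they are equal on $S'$, and
$$(\ur_S^*R_x)(u,v)=d(r_S^*\theta_S)(hu,hv)=-\pr\theta_{S'}([hu,hv])=\pr R_y(u,v).$$
The other component of $R_y$ is $R_y^S$ by definition. \qed

\section{Twisted controlled forms}

Near the fixed points, the Euler form of a circle action is in general not pulled back from $F$. We enlarge Verona's complex so that it contains this form and its non-abelian analogues. The coefficient bundles are the Borel bundles of \cite{AM}.

\prg{Definitions.}
Verona's algebra $\Omega_v(B)$ consists of the families of forms $a_S\in\Omega(\uS)$ with $a_{S'}=\ur_S^*a_S$ near $\uS$ for $S<S'$. By \eqref{control}, the forms $r_S^*\pi^*a_S$ patch together to a smooth controlled basic form $\pi^*a$ on $M$. The morphism $\pi^*\colon\Omega_v(B)\to\Omega(M)$ is a real model of $\pi$. Indeed, on each of the two spaces these forms and the polynomial forms give admissible cdga resolutions of $\R$. Both resolutions map quasi-isomorphically to their tensor product, compatibly with $\pi$.

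For a closed subgroup $H$ put $I(H)=S(\fh^*)^H$, with linear forms in degree 2. The algebras $I(G_x)$ are canonically identified along an orbit, so they form a bundle $\mathbf I_S$ on $\uS$. This bundle is flat. To see it, take $x\in S$ and put
$$H=G_x,\qquad N=N_G(H),\qquad W=N/H,\qquad Q=\{y\in S\mid G_y=H\}.$$
Then $Q\to\uS$ is a principal $W$-bundle and $\mathbf I_S=Q\times_WI(H)$. The Lie algebra of $N$ is the direct sum of the ideals $\fh$ and $\fw=(\fh^\perp)^H$. So the identity component $W_0$ acts trivially on $I(H)$.

For $S<S'$, the \emph{twisted pull back} takes $\mathbf I_S$-valued forms to $\mathbf I_{S'}$-valued forms. It is given at $\pi(y)$ by
$$r_S^\sharp(\beta\otimes f)(\xi)=\ur_S^*\beta\wedge f(\xi+R_y^S),\qquad\xi\in\fg_y,\quad f\in I(G_{r_S(y)}).$$
The result is $G_y$-invariant and does not depend on the choice of $y$ in its orbit. The map $r_S^\sharp$ preserves products and total degree, and does not raise the polynomial degree.

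For $U\subset B$ open, let $\sR(U)$ be the algebra of families $a_S\in\Omega(\uS\cap U;\mathbf I_S)$ such that
$$a_{S'}=r_S^\sharp a_S\quad\hbox{near }\uS\cap U,\hbox{ for all }S<S'.$$
The families of polynomial degree zero form $\Omega_v(U)$. For $f\in I(G)$, the \emph{characteristic family} $c(f)$ is given by $c(f)_S(\xi)=f(\xi+R_x)$, for $x\in S$ and $\xi\in\fg_x$.

\prg{The Cartan map.}
Let $\Omega_G(X)=(S(\fg^*)\otimes\Omega(X))^G$ be the Cartan algebra of a $G$-manifold $X$, with $(d_G\alpha)(\xi)=d\alpha(\xi)-\iota(\xi_X)\alpha(\xi)$ (cf.\ \cite{GS}). The elements of $\Omega_G(M)$ with controlled values form a sub-cdga $\Omega_{G,v}(M)$. Define $\kappa_S\colon\Omega_G(S)\to\Omega(\uS;\mathbf I_S)$ by
$$(\kappa_S\alpha)(\xi)=h_x^*\,\alpha_x(\xi+R_x),\qquad\xi\in\fg_x .$$
Here we first apply $h_x^*$ to the coefficients of the polynomial $\alpha_x$, and then substitute $\xi+R_x$ for its variable.

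\begin{lemma}\label{one}
The map $\kappa_S$ is a surjective morphism of sheaves of cdgas on $\uS$, and a quasi-isomorphism on stalks.
\end{lemma}

\pro Given in the Appendix. \qed

\begin{theorem}[cf.\ \cite{AM}]\label{cartan}
With the stratumwise differential, $\sR(B)$ is a cdga. There are quasi-isomorphisms of cdgas
$$\Omega_G(M)\longleftarrow\Omega_{G,v}(M)\stackrel{\kappa}{\longrightarrow}\sR(B),$$
where the first is the inclusion. They satisfy $\kappa(\pi^*a)=a$ for $a\in\Omega_v(B)$ and $\kappa(f)=c(f)$ for $f\in I(G)$.
\end{theorem}

\pro Take $y\in S'$ near $S$, $x=r_S(y)$ and $\xi\in\fg_y$. Compatibility gives $h_y^*r_S^*=\ur_S^*h_x^*$. Lemma \ref{curv} gives $\xi+R_y=(\xi+R_y^S)+\ur_S^*R_x$, and the first summand has values in $\fg_x$. Therefore
\begin{equation}\label{square}
\kappa_{S'}\,r_S^*=r_S^\sharp\,\kappa_S\qquad\hbox{near }\uS .
\end{equation}
Since $\kappa_S$ is a surjective chain map, $r_S^\sharp$ commutes with $d$ near $\uS$. So $\sR$ is a sheaf of cdgas.

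Let $\sD$ and $\sD_v$ be the sheaves $U\mapsto\Omega_G(\pi^{-1}U)$ and $U\mapsto\Omega_{G,v}(\pi^{-1}U)$. By \eqref{square}, the formula $\kappa(\alpha)=(\kappa_S(\alpha|_S))_S$ defines a morphism $\sD_v\to\sR$. It takes the stated values on $\pi^*a$ and $f$. The three sheaves are modules over the controlled invariant functions, so it is enough to compare stalks at a point $b\in\uS$.

Let $D_b$ be the algebra of germs of equivariant forms of $S$ along $\pi^{-1}(b)$. Restriction $(\sD_v)_b\to D_b$ is injective by definition. It is surjective because $r_S^*\alpha$ is controlled, by \eqref{control}. Restriction $\sD_b\to D_b$ is a quasi-isomorphism, because both sides compute the equivariant cohomology of the orbit. Hence $\sD_v\to\sD$ is a quasi-isomorphism.

In the same way, $\sR_b$ injects into the stalk of $\Omega(\uS;\mathbf I_S)$. This map is onto, since $\kappa_S\alpha$ is the $S$-component of $\kappa(r_S^*\alpha)$. So the stalk of $\kappa$ at $b$ is that of $\kappa_S$, and Lemma \ref{one} applies. \qed

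\section{Models for $M$}

\prg{The algebra model.}
We begin with exterior actions, which include all torus actions.

\begin{theorem}\label{main}
Suppose that the action is exterior. The differential of $\sE_B$ extends to a cdga differential on $\sK=\sE_B\otimes\Lambda\sP$, with
$$d\sP^q\subset\sE_B\otimes\Lambda\sP^{<q},$$
for which there is a quasi-isomorphism $\sK\to\sE_\pi$ of sheaves of $\sE_B$-algebras. Consequently
$$\Gamma(\sK)\longrightarrow\Gamma(\sE_\pi)\longleftarrow\APL(M)$$
are quasi-isomorphisms of cdgas under $\APL(B)$, and the Sullivan minimal model of $M$ is that of $\Gamma(\sK)$.
\end{theorem}

\pro Put $\sK_q=\sE_B\otimes\Lambda\sP^{<q}$. We construct by induction a differential on $\sK_q$ and a morphism $\varphi\colon\sK_q\to\sE_\pi$ which maps $\sH^*(\sK_q)$ isomorphically onto the subsheaf $\Lambda\sP^{<q}$ of \eqref{stalks}. For $q=1$ we take $\pi^*\colon\sE_B\to\sE_\pi$.

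Given $\varphi$ on $\sK_q$, consider the complex of admissible sheaves
\begin{equation}\label{cone}
\sC^i=\sK_q^i\oplus\sE_\pi^{i-1},\qquad d(a,y)=(da,\varphi a-dy).
\end{equation}
Since $\varphi$ is injective on cohomology sheaves, the map $y\mapsto(0,y)$ identifies $\sH^i(\sC)$ with the part of degree $i-1$ of the quotient sheaf $\Lambda\sP/\Lambda\sP^{<q}$. So $\sH^i(\sC)=0$ for $i\le q$, and $\sH^{q+1}(\sC)=\sP^q$. By Lemma \ref{lift}, the identity of $\sP^q$ lifts to a cocycle
\begin{equation}\label{pair}
(e,\theta)\colon\sP^q\longrightarrow\sK_q^{q+1}\oplus\sE_\pi^q,\qquad de=0,\quad d\theta=\varphi e,
\end{equation}
unique up to a coboundary. For $v\in\sP^q$ put $dv=e(v)$ and $\varphi(v)=\theta(v)$. The sheaf $\sK_{q+1}=\sK_q\otimes\Lambda\sP^q$ is the free graded commutative $\sK_q$-algebra on $\sP^q$. So these formulas define a differential on it and a cdga morphism to $\sE_\pi$.

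We check the induction hypothesis at a point $b$. Let $v_1,\dots,v_s$ be a basis of $P^q_b$, and let $y_i\in(\sE_\pi^q)_b$ be a cocycle representing $v_i$. By the choice of $(e,\theta)$ there are germs $\beta_i,\gamma_i$ with
$$(e(v_i),\theta(v_i))=(0,y_i)+d(\beta_i,\gamma_i).$$
Then $v_i'=v_i-\beta_i$ is closed, and $\varphi(v_i')=y_i-d\gamma_i$ represents $v_i$. The stalk of $\sK_{q+1}$ is the tensor product of cdgas $(\sK_q)_b\otimes(\Lambda(v'_1,\dots,v'_s),0)$. Its cohomology is therefore mapped isomorphically onto $\Lambda P_b^{\le q}$.

The induction stops because $P$ has finite dimension. The global statement follows from admissibility and Lemma \ref{PL}. \qed

\prg{The Euler class of a torus action.}
For a torus, only the step $q=1$ occurs. Regard $\sP$ as an ungraded sheaf. By the uniqueness in \eqref{pair} and Lemma \ref{lift}, we get a well defined class
$$[e]\in H^2\Hom(\sP,\sE_B)=\Ext^2(\sP,\kk),$$
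the \emph{Euler class} of the action. For any cocycle $e\colon\sP\to\sE^2_B$, write $\sK_e$ for $\sE_B\otimes\Lambda\sP$ with $dv=e(v)$.

\begin{theorem}\label{torus}
For a torus action and any cocycle $e$ in its Euler class, $\Gamma(\sK_e)$ is equivalent to $\APL(M)$ as a cdga under $\APL(B)$. Thus $(B,\sP,[e])$ determines the rational homotopy type of $M$ and of $\pi$. For two torus actions with orbit maps $\pi\colon M\to B$ and $\pi'\colon M'\to B$, the following are equivalent.
\begin{itemize}
\item[(i)] Some isomorphism $\sP\cong\sP'$ identifies the Euler classes.
\item[(ii)] $\sE_\pi$ and $\sE_{\pi'}$ are equivalent as sheaves of cdgas under $\sE_B$.
\item[(iii)] $\sE_\pi$ and $\sE_{\pi'}$ are isomorphic in the derived category of sheaves on $B$.
\end{itemize}
\end{theorem}

\pro If $e_1-e_2=d\beta$ with $\beta\colon\sP\to\sE^1_B$, then $v\mapsto v+\beta(v)$ defines an isomorphism $\sK_{e_1}\to\sK_{e_2}$. Together with Theorem \ref{main}, this proves the first claim and (i)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(iii).

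Assume (iii). Since $H^0(M)=H^0(M')=\kk$, we may rescale the isomorphism so that it commutes with the unit maps from $\kk\simeq\sE_B$. It then extends to an isomorphism between the distinguished triangles $\sC\to\kk\to\sE_\pi$ and $\sC'\to\kk\to\sE_{\pi'}$ given by \eqref{cone}. By construction, the Euler class is the composite
$$\sP[-2]\cong\tau_{\le2}\,\sC\longrightarrow\sC\longrightarrow\kk .$$
So the isomorphism induced on $\sH^2$ identifies the two classes. \qed

\prg{Remarks.}

a) For an almost free torus action, $\sP$ is constant and we recover \eqref{free}.

b) For a circle action, $\sP=\kk_{B-F}$ and $\Ext^2(\sP,\kk)=H^2(B-F)$. The class $[e]$ is the transgression of the generator of the orbits, that is, the usual Euler class. The model is the algebra $\Gamma(\sE_B)\oplus A(B,F)\,x$, with $x^2=0$ and $dx=e$.

\begin{corollary}
Consider a torus action with finitely many isotropy algebras. Suppose that $\pi$ has a continuous section, or that $H^2(B-B_k)=0$ for $0\le k<n$. Then $[e]=0$. Whenever $[e]=0$, the cdga $\Gamma(\sE_B\otimes\Lambda\sP)$ with $d\sP=0$ is a model of $M$, and
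$$H^*(M)\cong\bigoplus_{p,q}H^p(B;\Lambda^q\sP)\qquad\hbox{as graded algebras.}$$
\end{corollary}

\pro A section $\sigma$ gives $e=d(\sigma^*\theta)$. In the second case $\Ext^2(\sP,\kk)=0$, by Lemma \ref{filt} and \eqref{generic}. Now take $e=0$ in Theorem \ref{torus}, and note that $\sE_B\otimes\Lambda\sP$ is then a multiplicative soft resolution of $\Lambda\sP$. \qed

\prg{The minimal dg module.}
Choose a basis of $P$ as in \ref{pivots}.

\begin{theorem}\label{module}
For an exterior action, the $\cA(B)$-dg module $\APL(M)$ has as a model a twisted sum
$$\cA(B)\otimes V=\bigoplus_{I\subset\{1,\dots,n\}}\cM(B,Z_I)\,x_I,$$
whose summands are ordered by weight. Its minimal model $\cM(M)$ is freely generated by $H(V,d_0)$. For a torus action with finitely many isotropy algebras and a generic basis, this sum is \eqref{sum}. For $n=1$ the sum is itself minimal.
\end{theorem}

\pro Filter $\sK$ by the subsheaves $\sE_B\otimes\sF_m$. On a stalk, take the vectors $v_j$ of Lemma \ref{filt}. By Theorem \ref{main}, $dv_j$ involves only generators of degree less than $\deg x_j$, hence only $x_{j+1},\dots,x_n$. Every monomial in these has weight less than $2^{n-j}$. So $dv_I$ has weight less than $w(I)$.

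It follows that the filtration is stable under $d$, and that its quotients are the complexes $\sE_B\otimes\kk_{U_I}\,x_I$ with the differential of $\sE_B$. All these sheaves are admissible. Therefore $\Gamma(\sK)$ has a finite filtration by dg modules with quotients $A(B,Z_I)\,x_I$, and Lemma \ref{twist} applies. For a torus, use \eqref{generic} and collect the sets $I$ with $\max I=k+1$.

For $n=1$ there are two summands. The map $\delta$ in the proof of Lemma \ref{twist} is, up to sign, a model $e'\colon\cM(B,Z_{\{1\}})\to\cA(B)$ of multiplication by $dx_1$. It has degree $\deg x_1+1>0$. So its image lies in $\cA^+(B)$, and $d_0=0$. \qed

For circle actions and semifree $\mathbb S^3$-actions we have $Z_{\{1\}}=F$. With $\kk=\R$, the last statement is then formula \eqref{RS} of \cite{RS}.

\prg{The module does not determine the product.}\label{example}
Let $L$ be a complex line bundle on $\CP^2$, and let the circle rotate the fibres of the sphere bundle $M_L=S(L\oplus\R)$. For every $L$ we have $B=\CP^2\times[0,1]$ and $F=\CP^2\times\{0,1\}$. The algebra $\cA(B)$ has generators in degrees 2 and 5, and $\cM(B,F)$ is free on one cocycle of degree 1. As $\cA(B)$ vanishes in degrees 1 and 3, both $e'$ and the model $i'$ of the inclusion of relative forms are zero. So the module data of \cite{RS} do not depend on $L$.

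Now use Theorem \ref{torus}, with $e$ pulled back from a representative of $c_1(L)$ on $\CP^2$, for a suitable orientation of the circle. Choose a 0-form $t$ on $B$ equal to 0 near one end and to 1 near the other. Then $y=dt\,x+te$ is a cocycle of the model, and $H^*(M_L)$ is free over $H^*(\CP^2)$ on $1$ and $[y]$. Since $t^2-t$ vanishes near $F$, the identity
$$y^2-ey=d\big((t^2-t)\,e\,x\big)$$
holds in the model. We obtain the classical presentation $H^*(M_L)=H^*(\CP^2)[y]/(y^2-c_1(L)y)$.

If $L$ is trivial, then $y$ is a non-zero class with square zero. If $c_1(L)$ is the generator $a$, then $(\lambda a+\mu y)^2=\lambda^2a^2+(2\lambda\mu+\mu^2)ay$, which vanishes only for $\lambda=\mu=0$. The two rings are not isomorphic.

\prg{Arbitrary actions.}
From here on $\kk=\R$ and there is no hypothesis on the isotropy groups. Write $I(G)=\R[f_1,\dots,f_n]$ with homogeneous $f_i$. Let $p_1,\dots,p_n$ be a basis of $P$ with $\deg p_i=\deg f_i-1$ (cf.\ \cite{GHV}).

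\begin{theorem}\label{all}
For every smooth action of a compact connected Lie group, the cdga
$$\sR(B)\otimes\Lambda(p_1,\dots,p_n),\qquad dp_i=c(f_i),$$
is equivalent to $\Omega(M)$ under $\Omega_v(B)$.
\end{theorem}

\pro Put $dp_i=f_i$ over the Cartan algebras. We have morphisms of cdgas under $\Omega_v(B)$,
$$\Omega(M)\stackrel{\epsilon}{\longleftarrow}\Omega_G(M)\otimes\Lambda P\longleftarrow\Omega_{G,v}(M)\otimes\Lambda P\longrightarrow\sR(B)\otimes\Lambda P,$$
where $\epsilon(\alpha)=\alpha(0)$ and $\epsilon(p_i)=0$. The last two are quasi-isomorphisms, by Theorem \ref{cartan} and the finite filtration by word length in $P$.

The argument for $\epsilon$ is standard. Filter its source decreasingly by the degree in $S(\fg^*)\otimes\Lambda P$; this filtration is finite in each total degree. The exterior derivative preserves this degree, the derivation $p_i\mapsto f_i$ raises it by one, and the contraction raises it by two. As $G$ is compact and connected, $E_1=H^*(M)\otimes I(G)\otimes\Lambda P$, with the Koszul differential. Hence $E_2=H^*(M)$, concentrated in filtration zero, and $\epsilon$ is a quasi-isomorphism. \qed

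\prg{Arbitrary $\mathbb S^3$-actions.}
Let $G=\mathbb S^3$. Write $\Sigma\subset B$ for the closed set of orbits of dimension less than 3, and $\Sigma_1\subset\Sigma$ for the set of orbits which are 2-spheres. The lines $\fg_x^*$ form a flat bundle $\varepsilon$ on $\Sigma_1$. Let $\Omega_!(\Sigma_1;\varepsilon)$ be the $\Omega_v(B)$-dg module of $\varepsilon$-valued forms on $\Sigma_1$ whose support is closed in $B$. Write $\cM_!(\Sigma_1;\varepsilon)$ for its minimal model over $\cA(B)$.

\begin{corollary}
For every smooth $\mathbb S^3$-action, the $\cA(B)$-dg module $\Omega(M)$ has as a model a twisted sum
$$\cA(B)\ \oplus\ \cM_!(\Sigma_1;\varepsilon)[-2]\ \oplus\ \cM(B,\Sigma)[-3].$$
\end{corollary}

\pro Here $I(G)=\R[f]$ with $f(\xi)=|\xi|^2$, and $P=\R p$. Let $\sR^{\le1}\subset\sR$ be the subsheaf of polynomial degree at most one, and put $\mathscr J=\sR\otimes\R_{B-\Sigma}$. Outside $\Sigma$ all families have polynomial degree zero. So $\mathscr N=\sR^{\le1}\oplus\mathscr Jp$ is a subcomplex of $\sR\otimes\Lambda(p)$, stable under $\Omega_v$, and the two agree outside $\Sigma$.

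Over a point $b\in\Sigma$, the isotropy group $H$ is a circle, the normalizer of a circle, or $G$. In each case $(\fh^\perp)^H=0$. So the curvature of the stratum vanishes, and $c(f)=f$ on it. Moreover $I(H)$ is the free $\R[f]$-module on its part of polynomial degree at most one. By the description of $\sR_b$ in the proof of Theorem \ref{cartan}, the inclusion $\mathscr N_b=\sR_b^{\le1}\to\sR_b\otimes\Lambda(p)$ is a quasi-isomorphism. Hence $\Gamma(\mathscr N)$ is a model of $\Omega(M)$, by Theorem \ref{all}.

The algebra $I(H)$ contains linear polynomials only when $H$ is a circle. The same description of stalks then shows that the filtration $\Omega_v(B)\subset\Gamma(\sR^{\le1})\subset\Gamma(\mathscr N)$ has successive quotients $\Omega_!(\Sigma_1;\varepsilon)[-2]$ and $\Gamma(\mathscr J)[-3]$. The module $\Gamma(\mathscr J)$ consists of the controlled forms vanishing near $\Sigma$, and it is equivalent to $A(B,\Sigma)$. We conclude by Lemma \ref{twist}. \qed

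The middle summand accounts for the exotic term in the Gysin sequence of \cite{RoS}.

\section{Appendix}

We prove here Lemma \ref{PL} (sheaves of polynomial forms), Proposition \ref{conn} (compatible connections) and Lemma \ref{one} (the Cartan map of one stratum).

\prg{Proof of Lemma \ref{PL}.}
A polynomial form on a simplicial subset extends to the whole simplicial set \cite[\S10]{FHT}. So the presheaf $U\mapsto\APL^i(p^{-1}U)$ has surjective restrictions. Sections over open sets $U_\lambda$ which agree on overlaps define a form on the union of the singular complexes of the $p^{-1}U_\lambda$. They therefore come from one section over $\bigcup U_\lambda$.

For a presheaf with this gluing property and a paracompact open set $U$, the map to the sections of the associated sheaf over $U$ is onto \cite[I.6.2]{Br1}. This gives surjectivity and flabbiness. The kernel of $\APL(X)\to\Gamma(\sE_p)$ is the directed union, over the open covers $\mathfrak U$ of $B$, of the complexes of forms vanishing on $p^{-1}\mathfrak U$-small simplices. Each of these is acyclic by the theorem of small simplices. So the kernel is acyclic.

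Let $\iota\colon Z\to B$ be the inclusion, and let $K$ be the kernel of the surjection $\Gamma(\sE_B)\to\Gamma(\sE_\iota)$. By the first part and the Five Lemma, $\APL(B,Z)\to K$ is a quasi-isomorphism. Since $Z$ is locally contractible, $\sE_B\otimes\kk_Z\to\sE_\iota$ is a quasi-isomorphism on stalks. Compare with the sections of
$$0\to\sE_B\otimes\kk_{B-Z}\to\sE_B\to\sE_B\otimes\kk_Z\to0 .$$
The Five Lemma shows that $A(B,Z)\to K$ is also a quasi-isomorphism. \qed

\prg{Proof of Proposition \ref{conn}.}
We show, by induction on $k$, that compatible connections exist on every invariant open set $O$ which meets only strata of codimension at most $k$. For $k=-1$ the set $O$ is empty.

In terms of lifts, compatibility reads $(r_S)_*h_y=h_{r_S(y)}(\ur_S)_*$ near $S$. It is preserved by convex combinations whose coefficients form a controlled invariant partition of unity. So it is enough to treat the sets $O'=O\cap r_S^{-1}(O\cap S)$, which cover $O$.

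The open set $O'-S$ meets only strata of codimension less than $k$. By induction it carries compatible lifts $h^0$. Choose any connection on $S$, for instance by an invariant metric. For $y\in O'-S$, and $u$ tangent at $\pi(y)$ to the stratum of $B$ through this point, put
$$\eta(y,u)=\theta_S\big((r_S)_*h^0_yu\big)\in\fg,\qquad h_yu=h^0_yu-\eta(y,u)_M(y).$$
These are again smooth equivariant lifts on each stratum. The vector $(r_S)_*h_yu$ is the horizontal part of $(r_S)_*h^0_yu$, so they are compatible with the connection of $S$.

It remains to consider $S<S'<S''$ and $y\in S''$ near $S'$. Put $y'=r_{S'}(y)$ and $u'=(\ur_{S'})_*u$. Compatibility of $h^0$ gives $(r_{S'})_*h^0_yu=h^0_{y'}u'$. By \eqref{control} it follows that $\eta(y,u)=\eta(y',u')$. Since $r_{S'}$ is equivariant, $(r_{S'})_*h_yu=h_{y'}u'$. \qed

\prg{Proof of Lemma \ref{one}.}
We keep the notation $H,N,W,Q,\fw$ of Section 3. The group $H$ acts trivially on $Q$ and on $\fw$. Restriction therefore gives a morphism of cdgas
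$$\Omega_G(S)\longrightarrow\Omega_N(Q)=\big(I(H)\otimes\Omega_{W_0}(Q)\big)^{W/W_0}.$$
Horizontal vectors at points of $Q$ are fixed by $H$, hence tangent to $Q$. So $\theta_S|_Q$ is a principal connection with values in $\fw$, and its curvature is $R$.

Cartan's theorem \cite[Ch.~5]{GS} says that substituting the curvature for the variable of $\fw$ and taking the horizontal part is a morphism of cdgas $\Omega_{W_0}(Q)\to\Omega(Q/W_0)$. This morphism is $W/W_0$-equivariant. Tensor it with $I(H)$, take invariants, and compose with the restriction above. The result is $\kappa_S$, which is therefore a morphism of cdgas. The same holds over every open subset of $\uS$.

Let $\pr_x$ be the orthogonal projection of $\fg$ on $\fg_x$. For a form $\beta$ on $\uS$ and a section $f$ of $\mathbf I_S$, the formula $\alpha_x(\xi)=\pi^*\beta\cdot f(\pr_x\xi)$ defines an equivariant form. Since $\pr_xR_x=0$, we have $\kappa_S\alpha=\beta\otimes f$. So $\kappa_S$ is surjective.

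Finally take $b=\pi(x)$. The stalk at $b$ of the source has cohomology $H^*_G(G/H)=I(H)$. This isomorphism evaluates the 0-form part at $x$ and restricts it to $\fh$. By the Poincar\'e Lemma, the stalk of the target also has cohomology $I(H)$, by evaluation of the 0-form part at $b$. The map $\kappa_S$ commutes with these evaluations, so it is a quasi-isomorphism. \qed

\end{document}
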